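\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent{\bf #1}\par\nopagebreak}
\begin{document}

\begin{center}
{\bf Simultaneous bumping without the Dehn surgery theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the books of $I$-bundles of Anderson and Canary, a theorem of Holt says
that the closures of all components of the space of convex co-compact
representations meet, and that for each $K$ their intersection contains every
$K$-quasiconformal deformation of some geometrically finite representation.
We give a short direct proof. The approximating manifolds are assembled from
slightly perturbed pages and an explicit solid torus, so their marked
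homeomorphism types can be read off from the construction. We use neither the
Hyperbolic Dehn Surgery Theorem nor the Klein-Maskit combination theorems.
\end{abstract}

\head{Introduction}

Let $M$ be a compact, oriented, hyperbolizable 3-manifold whose boundary is
non-empty and includes no torus. Write $AH(\pi_1(M))$ for the space of
conjugacy classes of discrete faithful representations of $\pi_1(M)$ in
$PSL_2(\C)$, with the algebraic topology, and $CC(\pi_1(M))$ for the subspace
of convex co-compact ones. Passing to a compact core of the quotient manifold
defines a map $\Theta$ from $AH(\pi_1(M))$ to the set ${\cal A}(M)$ of marked,
oriented homeomorphism types of compact, irreducible, atoroidal 3-manifolds
homotopy equivalent to $M$. By the classical deformation theory, $\Theta$
matches the components of $CC(\pi_1(M))$ bijectively with ${\cal A}(M)$ (see
\cite[Section 3]{Canary}).

Anderson and Canary \cite{AC} discovered that distinct components can
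{\it bump}, that is, have intersecting closures. In their examples $M_k$ there
are $(k-1)!$ components and every pair bumps. With McCullough \cite{ACM} they
determined which pairs bump whenever $\partial M$ is incompressible. Holt
\cite{Holt} showed that for $M_k$ all the components bump at once, along a
large set; these results are Theorems A and B below. He later extended
simultaneous bumping to the setting of \cite{ACM} in \cite{Holt2}.

The proof in \cite{Holt} follows the wrapping construction of \cite{AC}, which
is surveyed in \cite[Section 7]{Canary}. Fuchsian groups are stacked in the
plane at heights supplied by the Chinese Remainder Theorem. The two
Klein-Maskit theorems produce larger groups with a rank two cusp, and the
Hyperbolic Dehn Surgery Theorem for geometrically finite manifolds
\cite{BO,Comar} fills this cusp. It must then be shown that the resulting
representations are faithful on the original group, and their markings must be
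identified with the help of the characteristic submanifold.

We keep Holt's idea of stacking the pages and reading their heights modulo a
number $p$, but we build the approximating manifolds directly. The quotient of
$\HH$ by a loxodromic of complex length $2\pi i/(n+ip)$ is a solid torus whose
conformal boundary is $\C/\langle 1,ip\rangle$, whatever the integer $n$. We
cut $k$ grooves in this solid torus and sew a page into each. The result is
visibly a book with its pages in the required order. It is compact, and this
alone makes its holonomy discrete, faithful and convex co-compact.

We also replace the congruences by heights in geometric progression, and choose
a real number $p$ only after the group has been deformed. This matters for
Theorem B. The argument in the arXiv version of \cite{Holt} takes the deformed
pages to stay near their original heights, whereas a $K$-quasiconformal
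deformation can stretch the band between two pages by a factor of $K$. Rapid
growth of the heights survives such stretching; congruences do not.

Several ingredients are old. Loxodromics of the above kind go back to
J{\o}rgensen \cite{Jorgensen}. Perturbing a structure on a compact piece and
closing it up with a solid torus is the idea behind Thurston's Dehn surgery
theorem \cite[Chapters 4 and 5]{Thurston} and its extensions, and carrying the
conformal boundary through a perturbation is in the spirit of Marden's
Stability Theorem \cite{Marden}. What makes the present case easy is that the
pages can be perturbed one at a time, and that their groups are free. The
commutator computation in Lemma 3 is standard (compare \cite{Goldman}), and
Lemma 4 is the usual nested interval argument for lacunary sequences (compare
\cite{Dubickas}). Both are written out in full.

Section I recalls the examples and states the theorems. Section II lists the
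classical facts we quote and proves four lemmas. Section III carries out the
sewing.

\head{I: The examples}

Fix $k\geq 3$. For $1\leq j\leq k$ let $F(j)$ be a compact oriented surface of
genus $j$ with connected boundary. The $j$th {\it page} is
$B(j)=F(j)\times[0,1]$, and $\partial_0B(j)=\partial F(j)\times[0,1]$. Given
$\tau\in S_k$, a {\it book of order $\tau$} is an oriented manifold formed from
the solid torus $V=D^2\times S^1$ by attaching the pages, along the annuli
$\partial_0B(j)$, to disjoint longitudinal annuli in $\partial V$. We require
that each $\partial F(j)$ run positively around $S^1$, and that the pages occur
anticlockwise about $D^2$ in the cyclic order $\tau(1),\dots,\tau(k)$. Let
$M_k^\tau$ be such a book, let $M_k=M_k^{id}$, and let
$h_\tau:M_k\to M_k^\tau$ be a homotopy equivalence which is the identity on the
pages and maps $V$ to $V$.

Van Kampen's theorem identifies the fundamental group of any book with
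\[
\pi_1(M_k)=\Pi_1*_{\langle c\rangle}\cdots*_{\langle c\rangle}\Pi_k ,
\]
where $\Pi_j=\pi_1(F(j))$ is free and $c$, the class of the boundary, is the
product of the $j$ commutators of a standard basis. So every book is marked.
Other choices of connecting paths in $V$ conjugate the $\Pi_j$ by powers of
$c$, and these changes are realized by Dehn twists in the annuli
$\partial_0B(j)$. With this marking, {\it every book of order $\tau$ represents
$[(M_k^\tau,h_\tau)]$}. Indeed, identify its pages with those of $M_k^\tau$,
reversing the factor $[0,1]$ where necessary to preserve orientation. Since the
cyclic orders agree, the identification extends over the solid tori.

The list of components is due to Anderson and Canary. We need it only to know
that our construction misses none of them.

\noindent{\bf Lemma} (\cite[Lemma 3.2]{AC}; see also \cite[Section 3]{Canary}).
{\it Every element of ${\cal A}(M_k)$ equals $[(M_k^\tau,h_\tau)]$ for some
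$\tau\in S_k$.}

Here are the results of \cite{Holt} that we shall prove.

\noindent{\bf Theorem A} {\it The closures of the components of
$CC(\pi_1(M_k))$ have a common point $\rho$, which is geometrically finite and
satisfies $\Theta(\rho)=[(M_k,id)]$.}

\noindent{\bf Theorem B} {\it Given $K\geq1$, there is a geometrically finite
$\rho_K$ with $\Theta(\rho_K)=[(M_k,id)]$, each of whose $K$-quasiconformal
deformations lies in the closure of every component of $CC(\pi_1(M_k))$.}

\head{II: Preliminaries}

\head{Definitions}

Let $X=\HH\cup\widehat\C$, a closed ball on which $PSL_2(\C)$ acts smoothly. On
$X_0=X-\{\infty\}$ we use coordinates $(z,t)$, with $z=x+iy$ and $t\geq0$. Sets
described by inequalities in these coordinates are subsets of $X_0$. Put
$\gamma_0(z)=z+1$ and $J=\langle\gamma_0\rangle$.

Kleinian groups are torsion-free. A finitely generated Kleinian group $\Gamma$
is {\it convex co-compact} if the convex core of $\HH/\Gamma$ is compact, and
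{\it geometrically finite} if that core has finite volume. Its {\it conformal
extension} is $(X-\Lambda(\Gamma))/\Gamma$, where $\Lambda(\Gamma)$ is the
limit set. A {\it $K$-quasiconformal deformation} of a representation $\rho$ is
a representation in $PSL_2(\C)$ of the form $f\rho f^{-1}$, with
$f:\widehat\C\to\widehat\C$ a $K$-quasiconformal map.

We quote four classical facts.
\begin{itemize}
\item[(a)] (Shimizu; see \cite[II.C.5]{Maskit}.) If $J$ is the stabilizer of
$\infty$ in a Kleinian group $\Gamma$, the isometric sphere of each
$g\in\Gamma-J$ has radius at most 1.
\item[(b)] (\cite[Theorem 8.1]{Marden}.) A quasiconformal conjugacy from a
geometrically finite group to another Kleinian group yields a homeomorphism of
their conformal extensions inducing the same isomorphism.
\item[(c)] (\cite[Lemma 3.4]{Waldhausen}.) For an orientable surface $F$, a
properly embedded incompressible annulus in $F\times[0,1]$ joining
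$F\times\{0\}$ to $F\times\{1\}$ is isotopic to a vertical one.
\item[(d)] (\cite[I.2]{Lehto}.) The $K$-quasiconformal maps of $\widehat\C$
fixing $0,1,\infty$ are uniformly bounded on each compact subset of $\C$.
\end{itemize}

\head{Manifolds modelled on the closed ball}

An {\it $X$-manifold} is a connected 3-manifold $Y$ with boundary, with charts
onto open subsets of $X$ whose transition maps are locally in $PSL_2(\C)$. It
is oriented, it has a developing map and a holonomy representation, and its
interior has a hyperbolic metric. We say that $Y$ {\it has one cusp} if it is
the union of a compact set and a closed subset isomorphic to
$\{y^2+t^2\geq S^2\}/J$ for some $S>0$.

\noindent{\bf Lemma 1} {\it If an $X$-manifold $Y$ is compact or has one cusp,
its holonomy is an isomorphism onto a Kleinian group $\Gamma$, induced by an
orientation preserving isometry $int(Y)\to\HH/\Gamma$. The group $\Gamma$ is
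convex co-compact in the first case and geometrically finite in the second.}

\noindent{\bf Proof} Each point of $Y$ has a neighbourhood $U$ and an
$\epsilon>0$ such that geodesics starting in $U\cap int(Y)$ can be continued
for length $\epsilon$. (At a boundary point, take the smaller of two concentric
half-balls in a chart.) Far out in a cusp $\epsilon=1$ will do, because
$\log\sqrt{y^2+t^2}$ is 1-Lipschitz for the hyperbolic metric. By compactness
one $\epsilon$ works everywhere. Hence $int(Y)$ is complete, which gives the
first assertion.

A half-ball about a point of $\partial Y$ lifts to an open half-space of $\HH$
which meets each orbit at most once. Its open disk at infinity therefore
contains no limit point, so the half-ball misses the convex core. Thus the core
is closed in $Y$, and is compact if $Y$ is. In a cusp, each of the half-spaces
$\{\pm y>S\}$ meets a $\Gamma$-orbit in at most one $J$-orbit, so they miss the
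core for the same reason. The core then lies in the union of a compact subset
of $int(Y)$ and $\{|y|\leq S,\ t\geq S\}/J$, and so has finite volume. $\Box$

\head{Pages}

Fix $C\geq1$ and put $R=C+4$. A representation $\rho$ of $\Pi_j$ is a {\it page
representation of height $y_j\in\R$} if it is a quasiconformal deformation of
the holonomy of a complete, finite area hyperbolic structure on $int(F(j))$,
and
\[
\rho(c)=\gamma_0,\qquad
\Lambda(\rho(\Pi_j))\subset\{|y-y_j|\leq C\}\cup\{\infty\}.
\]
Let $r_j=\sqrt{(y-y_j)^2+t^2}$, the Euclidean distance to the line $y=y_j$ in
$\C$.

\noindent{\bf Lemma 2} {\it Let $\rho$ be a page representation of height
$y_j$, with image $\Gamma$ and conformal extension $N$. Then $\{r_j>R-3\}/J$
embeds in $N$, and the annulus $\{r_j=R\}/J$ cuts off a compact submanifold
$P_j$ containing $\{R-3<r_j\leq R\}/J$. There is a homeomorphism $B(j)\to P_j$
which induces $\rho$ and takes $\partial_0B(j)$ to this annulus.}

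\noindent{\bf Proof} An element $g\in\Gamma-J$ maps the outside of its
isometric hemisphere to the inside of that of $g^{-1}$. These hemispheres are
centred at the limit points $g^{\mp1}(\infty)$, so by (a) they and their
insides lie in $\{r_j\leq C+1\}$. Hence $g$ moves $\{r_j>R-3\}$ off itself.

For a Fuchsian page group, rotating the upper half-plane about the real axis
identifies the conformal extension with $int(F(j))\times[0,1]$. By (b) the same
description holds for $N$. The limit set is a $J$-invariant Jordan curve
through $\infty$ and separates the lines $y=y_j\pm R$, so our annulus joins the
two components of $\partial N$. It represents $c$, so by (c) it is isotopic to
the vertical annulus over a loop about the puncture. It therefore divides $N$
into a copy $P_j$ of $B(j)$ and a neighbourhood of the end. The side $r_j>R$
runs out to the punctures, so $P_j$ is on the other side. $\Box$

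\noindent{\bf Some Notation:} For $\lambda\in\C-\{0\}$ define a M\"obius
transformation $\gamma_\lambda$ and a map $E_\lambda:X_0\to X_0$ by
\[
\gamma_\lambda(z)=e^\lambda z+\frac{e^\lambda-1}{\lambda},\qquad
E_\lambda(z,t)=\Big(\frac{e^{\lambda z}-1}{\lambda},\ |e^{\lambda z}|\,t\Big),
\]
and let $E_0$ be the identity. Both depend smoothly on $\lambda\in\C$. The map
$E_\lambda$ is an orientation preserving local diffeomorphism, and
\begin{equation}\label{conj}
E_\lambda\circ\gamma_0=\gamma_\lambda\circ E_\lambda .
\end{equation}
The preimage $\widetilde P_j\subset X$ of $P_j$ is its universal cover. The
next lemma perturbs the page so that $c$ has holonomy $\gamma_\lambda$.

\noindent{\bf Lemma 3} {\it In the situation of Lemma 2 there are, for all
small $\lambda\in\C$, a representation $\rho_\lambda$ of $\Pi_j$ and an
orientation preserving immersion $D_\lambda:\widetilde P_j\to X$ such that
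\begin{enumerate}
\item $\rho_\lambda(c)=\gamma_\lambda$, and $\rho_\lambda\to\rho_0=\rho$ as
$\lambda\to0$;
\item $D_\lambda\circ\rho(g)=\rho_\lambda(g)\circ D_\lambda$ for $g\in\Pi_j$,
and $D_\lambda^{-1}(\widehat\C)=\widetilde P_j\cap\widehat\C$;
\item $D_\lambda=E_\lambda$ on $\{R-1\leq r_j\leq R\}$.
\end{enumerate}}

\noindent{\bf Proof} As $\Pi_j$ is free we may lift $\rho$ to $SL_2(\C)$. Lift
$\gamma_\lambda$ continuously so that $\gamma_0=\rho(c)$. Let $\alpha,\beta$ be
the images of the first pair of standard generators. For traceless matrices
$u,v$,
\[
[\alpha e^u,\beta e^v]=\alpha\beta\,(\beta^{-1}e^u\beta)\,e^ve^{-u}\,
(\alpha^{-1}e^{-v}\alpha)\,\alpha^{-1}\beta^{-1}.
\]
So, up to translations in the group, the derivative of the commutator map at
$(\alpha,\beta)$ is
$(u,v)\mapsto(\beta^{-1}u\beta-u)+(v-\alpha^{-1}v\alpha)$. A traceless matrix
orthogonal to its image under the trace form commutes with $\alpha$ and with
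$\beta$. It must vanish, since a non-scalar $2\times2$ matrix has commutative
centralizer. The commutator map is thus a submersion at $(\alpha,\beta)$, and
by moving only $\alpha$ and $\beta$ we obtain $\rho_\lambda$ satisfying 1.

Since $P_j$ is compact, there is a smooth, compactly supported function $\phi$
on $X-\Lambda(\Gamma)$ whose $\Gamma$-translates sum to 1 on $\widetilde P_j$.
For $q\in\widetilde P_j$ form the locally finite sum of matrices
\[
m_\lambda(q)=\sum_{g\in\Pi_j}\phi(\rho(g)^{-1}q)\,\rho_\lambda(g)\rho(g)^{-1}.
\]
Reindexing gives
$m_\lambda(\rho(g)q)=\rho_\lambda(g)\,m_\lambda(q)\,\rho(g)^{-1}$. As
$\lambda\to0$, $m_\lambda$ tends to the identity matrix in $C^1$ on compact
sets. So for small $\lambda$ it is invertible on a compact fundamental set, and
hence everywhere. Let $\Phi_\lambda(q)$ be the image of $q$ under the M\"obius
transformation $m_\lambda(q)$. Then $\Phi_\lambda$ satisfies 2, and tends to
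the inclusion in $C^1$ on compact sets.

To arrange 3, choose a smooth $\chi:\R\to[0,1]$ which vanishes near
$(-\infty,R-2]$ and equals 1 on $[R-1,\infty)$. The collar
$Q=\{R-2\leq r_j\leq R\}$ is compact modulo $J$ and $\gamma_\lambda$ fixes
$\infty$, so $\Phi_\lambda(Q)$ lies in the convex set $X_0=\C\times[0,\infty)$
for small $\lambda$. On $Q$ put
\[
D_\lambda=(1-\chi(r_j))\,\Phi_\lambda+\chi(r_j)\,E_\lambda .
\]
Because $\gamma_\lambda$ acts affinely on $X_0$, (\ref{conj}) gives
$D_\lambda\circ\gamma_0=\gamma_\lambda\circ D_\lambda$. By Lemma 2 we may
extend $D_\lambda$ equivariantly to the translates of $Q$, and by
$\Phi_\lambda$ to the rest of $\widetilde P_j$. Now 2 and 3 hold, and
$D_\lambda$ still tends to the inclusion in $C^1$ on compact sets. For small
$\lambda$ it is therefore an orientation preserving immersion on a compact
fundamental set, and hence everywhere. $\Box$

\head{Heights}

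Call $k$ real numbers {\it sparse} if they can be listed as $y_1,\dots,y_k$
with
\[
|y_1|>12kR,\qquad |y_{j+1}|\geq4k|y_j|\quad(1\leq j<k).
\]

\noindent{\bf Lemma 4} {\it Given $k$ sparse numbers and any cyclic order on
them, there is a real $p>0$ such that their images in $\R/p\Z$ occur in that
order and are pairwise more than $2R$ apart.}

\noindent{\bf Proof} List the numbers as above. If $y_j$ is to come in the
$l$th place, let $I_j$ be the arc $[\frac lk,\frac lk+\frac1{2k}]$ of $\R/\Z$.
Any interval of length at least $2/|y_j|$ contains a subinterval of length
$1/(2k|y_j|)$ all of whose points $s$ satisfy $sy_j\in I_j$ modulo 1. For $j<k$
the latter length is at least $2/|y_{j+1}|$. Starting from
$[1/|y_1|,3/|y_1|]$ and passing to a subinterval $k$ times, we find an $s$ with
$sy_j\in I_j$ modulo 1 for all $j$. Put $p=1/s$. Modulo $p$ the numbers are in
the required order, and their mutual distances are at least
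$p/(2k)\geq|y_1|/(6k)>2R$. $\Box$

\head{III: The Proofs of Theorems A and B}

Both theorems follow from one criterion.

\noindent{\bf Proposition} {\it Let $\rho:\pi_1(M_k)\to PSL_2(\C)$ restrict on
each $\Pi_j$ to a page representation of height $y_j$. Suppose that the heights
are sparse, and that $y_{\sigma(1)}<\dots<y_{\sigma(k)}$. Then $\rho$ is
discrete, faithful and geometrically finite, with
$\Theta(\rho)=[(M_k^\sigma,h_\sigma)]$. For every $\tau\in S_k$ it is the limit
of a sequence in $CC(\pi_1(M_k))$ on which $\Theta$ takes the value
$[(M_k^\tau,h_\tau)]$.}

\noindent{\bf Proof} Apply Lemma 3 to each page. The $k$ representations
obtained agree on $c$, so for small $\lambda$ they define a representation
$\rho_\lambda$ of $\pi_1(M_k)$, and $\rho_\lambda\to\rho_0=\rho$. Given $\tau$,
take $p$ from Lemma 4 for the cyclic order $y_{\tau(1)},\dots,y_{\tau(k)}$, and
set
\[
\lambda_n=\frac{2\pi i}{n+ip},\qquad n=1,2,\dots
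\]
Then $\lambda_n\to0$ and $\Re\lambda_n>0$. From now on $\lambda$ is either 0 or
$\lambda_n$ with $n$ large. We shall construct an $X$-manifold with holonomy
$\rho_\lambda$.

\noindent{\bf Step 1:} {\it The solid torus}

Consider the $X$-manifold
$W_\lambda=(X-{\rm Fix}(\gamma_\lambda))/\langle\gamma_\lambda\rangle$. By
(\ref{conj}), $E_\lambda$ induces a map $X_0/J\to W_\lambda$. We examine its
effect on the {\it grooves} $T_j=\{r_j\leq R\}/J$, each of which is the product
of a circle and a half-disk.

If $\lambda=0$, then $W_0=X_0/J$ is the product of a circle and a closed
half-plane, that is, a solid torus with one longitude deleted from its
boundary. The grooves are disjoint regular neighbourhoods of longitudes, and
occur in the order $\sigma$.

If $\lambda=\lambda_n$, then $\gamma_\lambda$ is loxodromic with fixed points
$-1/\lambda$ and $\infty$, and $W_\lambda$ is a compact solid torus. The map
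$E_\lambda$ is the universal covering of the complement in $X$ of the closed
axis of $\gamma_\lambda$. Its deck group is generated by translation by
$2\pi i/\lambda=n+ip$. So it identifies the complement of the core of
$W_\lambda$ with
\[
\big(\C/\langle1,n+ip\rangle\big)\times[0,\infty)
=(\R/\Z)\times(\R/p\Z)\times[0,\infty).
\]
The circles in the $x$ direction represent the generator $\gamma_\lambda$ of
$\pi_1(W_\lambda)$, so those in the boundary are longitudes. By the choice of
$p$, the grooves embed in $W_\lambda$ as disjoint regular neighbourhoods of
longitudes, and now they occur in the order $\tau$.

In both cases we have read the order in the direction of increasing $y$. This
is the anticlockwise direction of section I, since the coordinates $(-t,y,x)$
are positively oriented, $-t$ increases outwards, and $x$ increases along the
longitudes.

\noindent{\bf Step 2:} {\it Sewing in the pages}

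Remove the images of the sets $\{r_j<R\}/J$ from $W_\lambda$, and call what
remains $V_\lambda$. Attach each $P_j$ to $V_\lambda$ along $\{r_j=R\}/J$ by
means of $E_\lambda$, and call the result $Y_\lambda$. By Step 1 and Lemma 2,
$Y_{\lambda_n}$ is a book of order $\tau$, and $Y_0$ is a book of order
$\sigma$ with a curve deleted from its boundary.

Use the charts of $W_\lambda$ on $V_\lambda$, and those given by the immersion
$D_\lambda$ on each $P_j$. By part 3 of Lemma 3, $E_\lambda$ identifies the
collar $\{R-1<r_j\leq R\}/J$ of $P_j$, with these charts, with the part of the
groove in $W_\lambda$ that it replaces. So the charts of $W_\lambda$ continue
across the seams, and $Y_\lambda$ is an $X$-manifold.

To find its holonomy, note that the preimage $\widetilde V_\lambda\subset X$ of
$V_\lambda$ is its universal cover. Attaching each $\widetilde P_j$ to it along
$\{r_j=R\}$ gives a connected part of the universal cover of $Y_\lambda$, in
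which $\widetilde P_j$ has stabilizer $\Pi_j$ for the marking of section I. On
this part a developing map is given by the inclusion of $\widetilde V_\lambda$
together with the maps $D_\lambda$. By part 2 of Lemma 3 the holonomy agrees
with $\rho_\lambda$ on each $\Pi_j$, and so equals $\rho_\lambda$.

Now apply Lemma 1. The manifold $Y_0$ has one cusp (take $S>R+\max|y_j|$), so
$\rho$ is discrete, faithful and geometrically finite, and
$\Theta(\rho)=[(M_k^\sigma,h_\sigma)]$. The manifold $Y_{\lambda_n}$ is
compact, so $\rho_{\lambda_n}$ is discrete, faithful and convex co-compact, and
$\Theta(\rho_{\lambda_n})=[(M_k^\tau,h_\tau)]$. Since
$\rho_{\lambda_n}\to\rho$, the proposition follows. $\Box$

\noindent{\bf Proof of Theorem A} Take any $C\geq1$ and put $L=25kCR$. For each
$j$ choose a Fuchsian page representation of $\Pi_j$ with limit set
$\R\cup\{\infty\}$, and conjugate it by $z\mapsto z+iL^j$. All of these send
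$c$ to $\gamma_0$, so they define a representation $\rho$ of $\pi_1(M_k)$. Its
heights $L<L^2<\dots<L^k$ are sparse. The theorem follows from the Proposition
and the list of components in section I. $\Box$

\noindent{\bf Proof of Theorem B} There is a $C\geq1$, depending only on $K$,
such that every $K$-quasiconformal map $f$ commuting with $\gamma_0$ satisfies
\begin{equation}\label{strip}
|\Im f(a)-\Im f(b)|\leq C\quad\mbox{whenever}\quad|\Im a-\Im b|\leq1 .
\end{equation}
Indeed, after translating $b$ by an integer we have $|a-b|\leq2$, and (d)
applies to the map $z\mapsto f(a+z)-f(a)$, which fixes $0$, $1$ and $\infty$.
Let $\rho_K$ be the representation constructed in the proof of Theorem A for
this $C$.

Let $\rho'=f\rho_Kf^{-1}$ be a $K$-quasiconformal deformation. Since $\rho'(c)$
is parabolic, we may compose $f$ with a M\"obius transformation so that it
commutes with $\gamma_0$ and fixes 0. The limit set of $\rho'(\Pi_j)$ is
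$f(\R+iL^j)\cup\{\infty\}$. So, by (\ref{strip}), $\rho'$ restricts on $\Pi_j$
to a page representation of height $y_j=\Im f(iL^j)$.

Repeated use of (\ref{strip}) gives $|\Im f(z)|\leq C(|\Im z|+1)$, and the same
inequality holds for $f^{-1}$. As $L\geq2C$, it follows that
\[
\frac{L^j}{2C}\leq|y_j|\leq2CL^j .
\]
Hence $|y_1|\geq L/(2C)>12kR$ and $|y_{j+1}|/|y_j|\geq L/(4C^2)>4k$. The
heights of $\rho'$ are sparse, so by the Proposition $\rho'$ is geometrically
finite and lies in the closure of every component. $\Box$

\noindent{\bf Remark} For $K>1$ the deformations in Theorem B form a connected,
uncountable set. By the Ahlfors-Bers theory they make up a connected
neighbourhood of $\rho_K$ in its quasiconformal deformation space. That space
is a manifold of positive dimension, because the conformal boundary of $\rho_K$
has components of genus at least 3.

If page $\sigma(j)$ is placed at height $L^j$, the same two proofs give the
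remaining result of \cite{Holt}.

\noindent{\bf Corollary C} {\it For every $\sigma\in S_k$, Theorem B remains
true with $[(M_k^\sigma,h_\sigma)]$ in place of $[(M_k,id)]$.}

\end{document}
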